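# Language Generation in the Limit by One Backward Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Kleinberg and Mullainathan proved that a single algorithm, using only membership queries, generates in the limit from every countable collection of infinite languages. We prove this theorem with a one-loop algorithm and a few lines of argument. The algorithm passes one unseen string through the consistent languages in decreasing order of index. A language that does not contain the string replaces it by an unseen string of its own. The proof uses no outside results, and the algorithm never compares or intersects two languages.

## 1. The theorem

The universe is an explicitly enumerated countable set, which we identify with $\mathbb N=\{1,2,\dots\}$. A *collection* is a list $L_1,L_2,\dots$ of infinite subsets of $\mathbb N$. Repetitions are allowed, so finite collections are included. An algorithm can access the collection only through *membership queries* "is $x\in L_i$?".

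An adversary chooses a language $K$ from the list and presents an *enumeration* of it. This is a sequence $w_1,w_2,\dots$, possibly with repetitions, whose set of values is $K$. At step $t$ the algorithm has seen $S_t=\{w_1,\dots,w_t\}$ and must output an element $a_t$. It is not told an index of $K$ and receives no feedback. We call $L_i$ *consistent* at step $t$ if $S_t\subseteq L_i$.

**Theorem 1** (Kleinberg and Mullainathan [KM, (2.1)]). *There is a deterministic algorithm, using only membership queries, with the following property. For every collection, every $K$ in it, and every enumeration of $K$, the algorithm halts at every step, and $a_t\in K\setminus S_t$ for all sufficiently large $t$.*

## 2. The proof

At step $t$, run the following.

> $x\leftarrow 1+\max S_t$
>
> **for** $i=t,\,t-1,\,\dots,\,1$:
>
> $\qquad$ **if** $S_t\subseteq L_i$ and $x\notin L_i$ **then** $x\leftarrow\min(L_i\setminus S_t)$
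>
> **output** $x$

*The step halts with an unseen element.* Each test takes at most $t+1$ membership queries. We find $\min(L_i\setminus S_t)$ by trying $1,2,3,\dots$ in turn, and this search ends because $L_i$ is infinite and $S_t$ is finite. Every value assigned to $x$ lies outside $S_t$.

*The output is eventually in $K$.* Let $K=L_z$. If $K\not\subseteq L_i$, then an element of $K\setminus L_i$ eventually appears, and $L_i$ is inconsistent from then on. There are finitely many $i<z$, so there is a $t^*\ge z$ such that at every step $t\ge t^*$,

$$\text{every consistent } L_i \text{ with } i<z \text{ contains } K. \tag{$*$}$$

Fix $t\ge t^*$. Since $L_z$ is consistent, the iteration $i=z$ ends with $x\in K$. By $(*)$, every consistent language visited afterwards contains this $x$, so $x$ never changes again. Hence $a_t\in K\setminus S_t$. ∎

This is the whole proof. The remaining sections give context and consequences.

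## 3. Previous proofs and what is new

### Proofs with membership queries

The original proof [KM, §§4–5] has two layers. The first calls a consistent language *critical* if it is contained in every earlier consistent language. The target is eventually critical, and the critical languages are nested. It is therefore eventually safe to generate from the last critical language among $L_1,\dots,L_t$. This requires inclusion tests between infinite sets, so it proves only that a generating *function* exists [KM, (4.1)].

The second layer removes the inclusion tests. It defines $(t,m)$-critical languages by truncating the universe to its first $m$ elements. It then increases $m$, recomputing the last $(t,m)$-critical language each time, until that language has an unseen element within the truncation. Termination follows from a monotonicity lemma and a bound on how often the selected language changes.

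This is the simplest previous proof of Theorem 1 that I know. The later accounts in [KMV, §5.2.4] and [AAV] also use truncated criticality. The Lean library [LZ] likewise formalizes both a noncomputable construction and a finite-query one.

### Short arguments with stronger access

Several other arguments give generation for countable collections, often with additional guarantees. As stated, they use operations that membership queries do not supply.

| Source | Operation used |
|---|---|
| Charikar and Pabbaraju [CP, §3] | Decide whether a finite intersection of languages is infinite |
| Kleinberg, Peale and Reingold [KPR] | Maximize a weighted vote of the languages over all unseen strings |
| Cai, Li, Shen, Wang and Zhang [CLSWZ, §3.1] | Test inclusions between languages, using a variant of criticality |
| Li, Han, Jiang and Gao [LHJG, §5.1] | Choose a witness for each non-inclusion $L_i\not\subseteq L_j$ with $j<i$ |

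There are known obstacles to implementing such arguments directly. The algorithm of [CP] succeeds after a number of distinct examples that does not depend on the enumeration, a guarantee obtained independently in [LRT]. No deterministic membership-query algorithm achieves this for all collections [CP, §4]. Nor can such an algorithm, for all collections, eventually always name a listed language contained in $K$, as the critical-language function does [RVS, Theorem 7.1].

### What is new

The new contribution is the backward pass and its analysis, which I have not found in the literature. The theorem is due to Kleinberg and Mullainathan. So is observation $(*)$, which is their statement (4.3) and is reproved above. Discarding inconsistent hypotheses from a list goes back to Gold [G].

The simplification concerns everything after $(*)$.

| | Proof in [KM] | This proof |
|---|---|---|
| Notions beyond consistency | Truncated languages and $(t,m)$-criticality | None |
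| Comparisons between languages | Inclusion tests on growing truncations | None |
| Why a step halts | Criticality is monotone in $m$, so the selected language stabilizes, and that language is infinite | $L_i$ is infinite |
| Why the output is valid | The target is $(t,m)$-critical, and critical truncations are nested | From iteration $z$ on, $x$ is a fixed element of $K$ |

The critical-language and intersection arguments first construct a set of safe strings and then choose from it. The theorem asks for only one safe string, and testing one string against a language takes one query. Thus the backward pass is effective as it stands. It also dispenses with the chains, intersections, weights and witness assignments of the short arguments above.

### Why the loop has this form

A consistent language listed after $K$ may propose a wrong string. Running backward lets $K$ correct it. A consistent language listed before $K$ may be too large. The test $x\notin L_i$ stops it from discarding a correct string.

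Both features are needed. In the following examples, $K$ is the set of even numbers, enumerated in increasing order.

* **Without the test $x\notin L_i$.** Take $L_1=\mathbb N$ and $L_i=K$ for $i\ge2$. The output is always $1$.
* **With the loop run forward.** Take $L_1=K$, and for $i\ge2$ let $L_i$ consist of $2,4,\dots,2i$ and all odd numbers. At every step $t\ge2$ the output lies in $L_t\setminus S_t$, so it is odd.

## 4. Consequences of the same argument

**Convergence time.** We may take $t^*=\max(z,t^+)$, where $t^+$ is the first step at which $(*)$ holds. This is the bound obtained in [KM].

**Dependence on the sample only.** Starting the loop at $i=|S_t|$ makes the output a function of the set $S_t$ alone. The proof applies once $(*)$ holds and $|S_t|\ge z$. The latter happens eventually because $K$ is infinite.

**Cost.** The proof does not use minimality, so any element of $L_i\setminus S_t$ can serve as the replacement. Step $t$ requests at most $t$ such elements. Apart from these requests, fewer than $3t$ membership queries suffice if we remember which languages are consistent. We use at most $t-1$ queries to test $w_t$ against the old languages, $t$ to test $S_t\subseteq L_t$, and $t$ to test $x$.

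**Constrained outputs.** The same proof handles restrictions on which outputs are acceptable.

**Proposition 2.** *Suppose that at each step $t$ the algorithm is also given a membership test for a set $A_t\subseteq\mathbb N\setminus S_t$ with $K\cap A_t\neq\emptyset$. Suppose it can decide, for each $i$, whether $L_i\cap A_t$ is empty. Then it can halt at every step and output an element of $K\cap A_t$ for all $t\ge t^*$.*

*Proof.* Start with $x=\min A_t$. For $i=t,\dots,1$, if $L_i$ is consistent, meets $A_t$, and does not contain $x$, replace $x$ by $\min(L_i\cap A_t)$. Each search is in a nonempty set, so it ends, and $x$ always lies in $A_t$. For $t\ge t^*$, iteration $z$ ends with $x\in K$. By $(*)$, no later iteration changes $x$. ∎

This recovers all three extensions of Theorem 1 in [KM]. For the last two, the universe is the set of strings over a finite alphabet. The adversary supplies a prompt $p_t$ at each step, and $A_t$ is the set of strings outside $S_t$ that have prefix $p_t$.

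1. **No repeated outputs.** Take $A_t=\mathbb N\setminus(S_t\cup\{a_1,\dots,a_{t-1}\})$. Every $L_i$ meets this cofinite set, so no emptiness test is needed.

2. **Robust prompts [KM, (7.1)].** Here every $L_i$ is assumed to contain arbitrarily long strings with prefix $p_t$. Again every $L_i$ meets $A_t$, so membership queries suffice.

3. **Non-trivial prompts [KM, (7.5)].** Here only $K$ is assumed to meet $A_t$, but the algorithm may ask whether $L_i\subseteq R$ for any regular language $R$. The complement of $A_t$ is regular, so one such query decides whether $L_i\cap A_t$ is empty.
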